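# Convexity of free semialgebraic sets: a sharp one-level test and a version with parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helton, Klep, McCullough and Volčič characterized the noncommutative matrix polynomials whose invertibility domain is convex at every matrix size. We show that their conclusion follows from convexity at a single matrix size, and we determine the optimal size. We also extend their characterization to domains that are convex in only some of the variables. The main tool is that the determinant of an irreducible monic $d\times d$ pencil is irreducible on $n\times n$ matrices for all $n\ge d-1$. This bound is optimal; the previous one was exponential in $d$.

## 1. Introduction

### Setting

Let $M_n$ and $H_n$ denote the complex and the hermitian $n\times n$ matrices. Let $f$ be a square matrix polynomial, not necessarily hermitian, in noncommuting variables $x=(x_1,\dots,x_g)$, with $f(0)=I$. Let $\Omega_f(n)$ be the connected component of $0$ in
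$$\{X\in H_n^g:\det f(X)\neq0\},$$
and let $\mathcal K_f(n)$ be its closure. The variables $x,x^*$ of [HKMV] reduce to this setting by taking real and imaginary parts.

A *monic pencil* of size $d$ is $L=I-A(x)$, where $A(X)=\sum_jA_j\otimes X_j$ and $A_j\in M_d$. It is *hermitian* if all $A_j$ are. It is *irreducible* if it is nonconstant and the $A_j$ have no nontrivial common invariant subspace.

The monic pencil in a minimal Fornasini–Marchesini realization of $f^{-1}$ has the same determinant as $f$ at every matrix tuple [HKMV, Prop. 2.7]. Put it in block triangular form with irreducible or constant diagonal blocks. Keep one irreducible block from each similarity class, choosing a hermitian representative when there is one. We call these pencils the *blocks* of $f$. Thus $f(X)$ is singular exactly when some block is singular at $X$.

Let $\widehat L$ be the direct sum of the hermitian blocks and $\check L$ the direct sum of the others. Put
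$$\mathcal P(n)=\{X\in H_n^g:\widehat L(X)\succ0\},\qquad D=\text{the largest size of a block},$$
with $D=1$ if there are no blocks. By connectedness, $\Omega_f(n)\subseteq\mathcal P(n)$.

### Previous results

Helton and McCullough [HM] proved that a free semialgebraic set that is convex at all levels $n$ is given by a linear matrix inequality (LMI). Kriel [K] gave another proof. Building on this, [HKMV, Thm. 1.1] proves the equivalence of conditions (ii)–(iv) in Theorem 1 below; see also the survey [V]. The invertibility condition (iv) can be tested at one level [HKMV, Cor. 4.6], but the convexity hypothesis concerns all levels.

That theorem is phrased in terms of $\mathcal K_f$. Condition (iv), however, corresponds to convexity of the open sets $\Omega_f(n)$. For $f=1-x_1-ix_2$, the set $\mathcal K_f(n)$ is the whole space although $\check L=f$ has singular points. We therefore treat the open and closed sets separately.

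The proof in [HKMV] uses a theorem of Helton, Klep and Volčič: for an irreducible pencil $L$, the polynomial $\det L$ is irreducible on $M_n^g$ for large $n$. Their bound on $n$ is exponential in the size of $L$ [HKV1, Thm. 3.4, Rem. 3.5].

For convexity in only some variables, Dym, Helton and McCullough [DHM] proved, under irreducibility and further hypotheses, that the defining polynomial has degree at most two in those variables. Partially convex rational *functions* are described in [JKMMP]. I know of no earlier LMI representation for general partially convex sets $\Omega_f$.

### New results

**Theorem 1.**

(a) *The following are equivalent.*

- (i) *$\Omega_f(N)$ is convex for a single $N\ge D$.*
- (ii) *$\Omega_f(n)$ is convex for all $n$.*
- (iii) *$\Omega_f(n)=\mathcal P(n)$ for all $n$.*
- (iv) *$\check L$ is invertible on $\mathcal P(n)$ for all $n$.*

(b) *For each $N\ge D$, the set $\mathcal K_f(N)$ is convex if and only if it equals $\{X\in H_N^g:\widehat L(X)\succeq0\}$.*

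(c) *The threshold in* (a) *is optimal. For every $D\ge2$ there is an $f$ with largest block size $D$ such that $\Omega_f(n)$ is convex exactly when $n<D$.*

Now split the variables as $z=(s,x)$, where $s$ is a tuple of parameters. The *slice* over a hermitian tuple $S$ is
$$\Omega_f[S]=\{X:(S,X)\in\Omega_f\},\qquad\text{where }\Omega_f=\textstyle\bigcup_n\Omega_f(n).$$

A *symmetrizer* of a block $L$ is an invertible hermitian matrix $J$ such that $M=JL$ has hermitian coefficients. Given one, write $M(s,x)=M(s,0)-\sum_jT_jx_j$, and let $V$ be an isometry onto $\sum_j\operatorname{ran}T_j$. Put
$$\Theta_j=V^*T_jV,\qquad \Theta(x)=\sum_j\Theta_jx_j,\qquad R(z)=V^*M(z)^{-1}V .$$
Call $L$ *admissible* if it depends on $x$ and has a symmetrizer for which $R\succeq0$ on $\Omega_f$. Let $\widehat M,\widehat\Theta,\widehat R$ be the direct sums of $M,\Theta,R$ over the admissible blocks. For $Z^0=(S,X^0)\in\Omega_f$, define the LMI domain
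$$E(Z^0)=\bigl\{X:\ I-\widehat R(Z^0)^{1/2}\,\widehat\Theta(X-X^0)\,\widehat R(Z^0)^{1/2}\succ0\bigr\}.$$

**Theorem 2.** *The following are equivalent.*

- (i) *Every slice of $\Omega_f$ is convex.*
- (ii) *$\Omega_f[S]=E(Z^0)$ for every $Z^0=(S,X^0)\in\Omega_f$.*
- (iii) *For every $Z^0=(S,X^0)\in\Omega_f$, the non-admissible blocks are invertible on $\{S\}\times E(Z^0)$.*

No irreducibility, boundedness or genericity is assumed. Without parameters, the admissible blocks are the hermitian ones and $E(Z^0)=\mathcal P(n)$, so we recover [HKMV, Thm. 1.1]. With parameters, put $w(s)=\widehat R(s,0)$. Under (i), whenever $(S,0)\in\Omega_f$, the closure of $\Omega_f[S]$ is given by
$$w(S)-w(S)\widehat\Theta(X)w(S)\succeq0 .$$
This is a single dimension-free inequality, rational in $s$ and affine in $x$.

Theorem 2 also extends [HKMV, Thm. 1.5] to parameters; compare [DHM]. An *atom* is a nonconstant scalar polynomial that is not a product of two nonconstant polynomials.

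**Corollary 3.** *Let $f(s,x)$ be a hermitian atom with $f(0)=1$. Suppose every slice of $\Omega_f$ is convex and some slice is neither empty nor the whole space. Then $f$ has degree at most two in $x$.*

To state the main tool, put $\mathcal Z_L(n)=\{X\in M_n^g:\det L(X)=0\}$. Write vectors in $\mathbb C^d\otimes\mathbb C^n$ as $v=\sum_bv_b\otimes e_b$. Call $X\in\mathcal Z_L(n)$ *regular* for $L=I-A(x)$ if:

- $1$ is an algebraically simple eigenvalue of $A(X)$, say with eigenvector $v$;
- the vectors $A_jv_b$ span $\mathbb C^d$;
- in case $n\ge d$, the vectors $v_b$ span $\mathbb C^d$.

These conditions are Zariski open in $\mathcal Z_L(n)$, since $v$ spans the range of $\operatorname{adj}L(X)$.

**Theorem 4.** *Let $L$ be an irreducible monic pencil of size $d$, and let $n\ge\max(1,d-1)$.*

(a) *The polynomial $\det L$ is irreducible on $M_n^g$. For $d\ge3$, the bound $d-1$ is optimal.*

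(b) *Regular points are Zariski dense in $\mathcal Z_L(n)$.*

(c) *If $L'$ is an irreducible monic pencil of size $d'$, $n\ge\max(d,d')$, and $\mathcal Z_L(n)=\mathcal Z_{L'}(n)$, then $L$ and $L'$ are similar.*

Part (c) is a one-level form of [KV, Thm. 3.11].

The proofs of Theorems 1, 2 and 4 use neither [HM] nor [HKV1]. Only the blocks of $f$ enter them, so Theorems 1 and 2 also hold for matrix rational functions, via the pencil in [HKMV, Appendix A]. We use off-diagonal perturbations of direct sums, a standard device in free convexity (see [HMV]). The square roots in $E(Z^0)$ are modelled on the butterfly realizations of [JKMMP].

Throughout, a coefficient matrix such as $J$ also stands for $J\otimes I$. We use the notation $A(h)=\sum_jA_j\otimes h_j$ for rectangular $h_j$ as well.

## 2. Proof of Theorem 4

Let $\mathcal A=\operatorname{span}(I,A_1,\dots,A_g)$.

**Step 1. If $d\ge3$, then $\dim\mathcal Ay\ge3$ for some $y\in\mathbb C^d$.**

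Suppose not. Then the quadratic maps $y\mapsto y\wedge A_jy$ are pointwise proportional, and not all of them are zero. By unique factorization,
$$y\wedge A_jy=q_j(y)\,\theta(y),$$
with scalar polynomials $q_j$ and a nonzero homogeneous polynomial map $\theta:\mathbb C^d\to\Lambda^2\mathbb C^d$ of degree at most $2$. Moreover $y\wedge\theta(y)=0$.

Since $d\ge3$, the Koszul complex is exact at $\Lambda^2$. Hence $\theta(y)=y\wedge c(y)$, where $c$ is a nonzero constant vector or a linear map. So $\theta$ vanishes at some $y\ne0$, namely at $c$ or at an eigenvector of $c$. This $y$ is a common eigenvector of the $A_j$, a contradiction.

**Step 2. A chain of matrix spaces.**

We construct $P_1=I,P_2,\dots$ and spaces $\mathcal E_m=\mathcal AP_1+\dots+\mathcal AP_m$, with $P_{m+1}\in\mathcal E_m$, such that the closed sets
$$\Sigma_m(r)=\{[y]\in\mathbb P^{d-1}:\dim\mathcal E_my\le r\}$$
satisfy
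$$\dim\Sigma_m(r)\le d+r-m-3\qquad(0\le r<d).\tag{1}$$
A negative bound means that the set is empty.

Let $m=1$. For $r\le1$ the set is empty by irreducibility. For $r=2$, (1) is Step 1. For $r\ge3$ it is trivial.

Assume (1) for $m$. For each $r<d$, and each irreducible component of $\Sigma_m(r)$ not contained in $\Sigma_m(r-1)$, choose a point $[y]$ on it with $\dim\mathcal E_my=r$. The subspace $\mathcal E_my$ is nonzero and proper, so it is not invariant under $\mathcal A$. Hence
$$\{P\in\mathcal E_m:\mathcal APy\subseteq\mathcal E_my\}$$
is a proper subspace of $\mathcal E_m$. Choose $P_{m+1}\in\mathcal E_m$ outside these finitely many subspaces. Then $\Sigma_{m+1}(r)\subseteq\Sigma_m(r)$ meets each of these components in a proper closed subset. The remaining components lie in $\Sigma_m(r-1)$. This proves (1) for $m+1$.

**Step 3. The determinant is irreducible on $\mathcal E=\mathcal E_n$.**

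Let $e=\dim\mathcal E$, and consider the incidence variety
$$\{(B,[y])\in\mathcal E\times\mathbb P^{d-1}:By=0\}.$$
Since $n\ge d-1$, (1) gives $\dim\Sigma_n(r)\le r-2$. So the part where $\dim\mathcal Ey=r<d$ has dimension at most $(r-2)+(e-r)=e-2$. The part where $\mathcal Ey=\mathbb C^d$ is a vector bundle over a nonempty open subset of $\mathbb P^{d-1}$. It is irreducible of dimension $(d-1)+(e-d)=e-1$.

The image of the incidence variety in $\mathcal E$ is the zero set of $\det|_{\mathcal E}$. This has pure dimension $e-1$, because $I\in\mathcal E$. Therefore it is irreducible, and its generic point $B$ satisfies
$$\ker B=\mathbb Cy,\qquad \mathcal Ey=\mathbb C^d.\tag{2}$$
At such a point $\operatorname{adj}B=yu^*$ with $u\ne0$. The differential $B'\mapsto u^*B'y$ of $\det|_{\mathcal E}$ is then nonzero. So $\det|_{\mathcal E}$ is not a proper power, and hence it is irreducible.

**Step 4. Proof of (a).**

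Put $A_0=I$ and $F(X_0,\dots,X_g)=\det\sum_{j=0}^gA_j\otimes X_j$ on $M_n^{g+1}$. The matrix here is an $n\times n$ block matrix whose blocks range freely over $\mathcal A$.

Write $P_{a+1}=\sum_{b\le a}C_{ab}P_b$ with $C_{ab}\in\mathcal A$. For $a<n$, fix the $a$-th rows of the $X_j$ so that block row $a$ is
$$(-C_{a1},\dots,-C_{aa},I,0,\dots,0).$$
The vectors annihilated by these block rows are those with $v_b=P_bv_1$ for all $b$. If the last block row is $(C_1,\dots,C_n)$, block elimination gives
$$F=\pm\det\sum_bC_bP_b.$$
The sum depends linearly on the last rows of the $X_j$ and ranges over all of $\mathcal E$. By Step 3, this specialization of $F$ is irreducible.

The connected group $GL_n$ acts by $X_j\mapsto GX_j$ and multiplies $F$ by $(\det G)^d$. It therefore multiplies each irreducible factor of $F$ by a character $(\det G)^k$. Taking $G$ scalar shows that $k\ge1$. Taking $G=\operatorname{diag}(1,\dots,1,t)$ shows that the factor is homogeneous of degree $k$ in the last rows. Thus every factor stays nonconstant under our specialization, and $F$ is irreducible.

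The polynomial $F$ does not divide $\det X_0$: for $d\ge2$ compare degrees, and for $d=1$ use that $L$ is nonconstant. So $F$ is prime in the coordinate ring of $GL_n\times M_n^g$. The map $(X_0,X)\mapsto(X_0,-X_0X)$ is an automorphism of this variety, and
$$F(X_0,-X_0X)=(\det X_0)^d\det L(X).$$
Hence $\det L$ is irreducible on $M_n^g$.

For optimality let $d\ge3$. Take $A_j=e_de_j^*+e_je_d^*$ for $j<d$, and $A_d=I$. These matrices generate $M_d$. Let $1\le n\le d-2$, and suppose $X_d\eta=\eta\ne0$. There is a nontrivial relation $\sum_{j<d}\xi_jX_j\eta=0$, and then $L(X)$ annihilates $\sum_{j<d}\xi_je_j\otimes\eta$. So $\det(I-X_d)$ divides $\det L$. It is a proper factor, since $\det L$ also depends on $X_1$.

**Step 5. Proof of (b).**

Since $\mathcal Z_L(n)$ is irreducible, it suffices to satisfy each condition at some point with one-dimensional kernel.

Let $p=\det L$. The polynomial $\frac d{dt}p(tX)|_{t=1}$ is nonzero, has the same degree as $p$, and vanishes at $0$. So $p$ does not divide it. Thus $1$ is an algebraically simple eigenvalue of $A(X)$ at generic points of $\mathcal Z_L(n)$.

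By (2) and Step 4, $F$ has a zero at which the kernel is spanned by a vector $v$ with $\sum_b\mathcal Av_b=\mathbb C^d$. This condition is open, so we may assume that $X_0$ is invertible. Multiplying by $I\otimes X_0^{-1}$ gives a point $X\in\mathcal Z_L(n)$ with kernel $\mathbb Cv$. Since $v=A(X)v$, each $v_a$ lies in the span of the $A_jv_b$ with $j\ge1$. Those vectors therefore span $\mathbb C^d$.

Equivalently, $H\mapsto A(H)v$ maps $M_n^g$ onto $\mathbb C^d\otimes\mathbb C^n$. So for every $v'$ near $v$, the equation $A(X')v'=v'$ has a solution $X'$ near $X$. If $n\ge d$, we can choose $v'$ so that its components span $\mathbb C^d$.

**Step 6. Proof of (c).**

By (a), $\det L=\det L'$ on $M_n^g$. Apply (b) to $L$, $L'$ and their transposes. At a generic zero $X$, the right kernels are spanned by vectors $v,v'$ and the left kernels by vectors $u,u'$. Viewed as matrices with $n$ columns, all four have full row rank.

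The derivative of $\det L$ with respect to $(X_j)_{ab}$ is a fixed nonzero multiple of $u_a^{\mathsf T}A_jv_b$. After rescaling $u'$, we get
$$u^{\mathsf T}A_jv=u'^{\mathsf T}A_j'v'\quad\text{for all }j.$$
Multiply on the right by $X_j^{\mathsf T}$ and sum. Since $v=\sum_jA_jvX_j^{\mathsf T}$, and likewise for $v'$, this gives $u^{\mathsf T}v=u'^{\mathsf T}v'$.

The matrices $u^{\mathsf T},u'^{\mathsf T}$ are injective and $v,v'$ are surjective. So $v'=Gv$ and $u^{\mathsf T}=u'^{\mathsf T}G$ for an invertible $G$. The displayed identity now gives $GA_j=A_j'G$. ∎

## 3. Generic hermitian singular points

Call a subset of $H_n^g$ *thin* if it lies in a real algebraic set of codimension at least $2$. Since $H_n^g$ is a real form of $M_n^g$, the hermitian points of a complex algebraic set of codimension at least $2$ form a thin set. A nonempty relatively open part of the boundary of an open convex set is never thin, as radial projection from an interior point shows.

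**Lemma 5.** *For $n\ge D$ there is a thin set $\mathcal B_n\subseteq H_n^g$ with the following property. If $X\in H_n^g\setminus\mathcal B_n$ and $f(X)$ is singular, then exactly one block is singular at $X$. This block has a symmetrizer, and $X$ is regular for it.*

*Proof.* Write $L^*=I-\sum_jA_j^*x_j$. Let $\mathcal B_n$ consist of the hermitian points of the following sets:

- the non-regular part of $\mathcal Z_L(n)$, for each block $L$;
- $\mathcal Z_L(n)\cap\mathcal Z_{L'}(n)$, for distinct blocks $L,L'$;
- $\mathcal Z_L(n)\cap\mathcal Z_{L^*}(n)$, for each block $L$ not similar to $L^*$.

By Theorem 4, $\mathcal B_n$ is thin.

Suppose $L$ is singular at a hermitian $X\notin\mathcal B_n$. Then $L^*(X)=L(X)^*$ is singular too, so $JA_j=A_j^*J$ for some invertible $J$. Taking adjoints shows that $J^{-1}J^*$ commutes with all $A_j$, so it is scalar. A scalar multiple of $J$ is therefore a symmetrizer. ∎

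If a block has a positive definite symmetrizer $J$, then the matrices $J^{1/2}A_jJ^{-1/2}$ are hermitian. Such a block is a summand of $\widehat L$.

## 4. Proof of Theorem 1

For a contraction $K$, possibly rectangular,
$$\widehat L(K^*XK)=(I\otimes K)^*\widehat L(X)(I\otimes K)+I\otimes(I-K^*K).$$
So the family $\mathcal P$ is closed under $X\mapsto K^*XK$.

**Proposition 6.** *Let $N\ge D$. Let $C\subseteq H_N^g$ be an open convex set that contains $0$ and is invariant under unitary conjugation. If $f$ is singular at every point of $\partial C$, then $\mathcal P(N)\subseteq C$.*

*Proof.* Let $\gamma(Y)=\inf\{t>0:Y/t\in C\}$. This function is continuous and sublinear, with $C=\{\gamma<1\}$ and $\partial C=\{\gamma=1\}$. If $\gamma(Y)>0$, then $\gamma(Y)$ is an eigenvalue of $A(Y)$ for some block $I-A(x)$.

The set $\Gamma=\partial C\setminus\mathcal B_N$ is dense in $\partial C$. Let $Y\in\Gamma$, and let $L=I-A(x)$ be the block singular at $Y$, with symmetrizer $J$ and kernel vector $v$. By Lemma 5 and continuity,
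$$\text{near }Y,\ \gamma\text{ is the analytic branch of the simple eigenvalue }1\text{ of }A(Y).\tag{3}$$
Since $A(Y)^*Jv=Jv$ and the eigenvalue is simple, $\langle Jv,v\rangle\ne0$. Multiply $J$ by a real scalar so that $\langle Jv,v\rangle=1$. First-order perturbation theory gives
$$d\gamma_Y(H)=\langle JA(H)v,v\rangle.\tag{4}$$

**Step 1. If $N\ge2$ and $X\in\mathcal P(N-1)$, then $X\oplus0\in C$.**

Let $C'=\{X\in H_{N-1}^g:X\oplus0\in C\}$, an open convex set containing $0$. If the claim fails, then $\partial C'\cap\mathcal P(N-1)$ is nonempty, and hence not thin. Theorem 4 applies to every block at level $N-1$. So this set contains a point $X$ that is regular for every block singular at $X$.

Choose $Y^k\in\Gamma$ converging to $X\oplus0\in\partial C$. After passing to a subsequence, the same block $L=I-A(x)$, with symmetrizer $J$, is singular at every $Y^k$. Then $L(X)$ is singular, so $X$ is regular for $L$. Let $v$ span $\ker L(X)$, and normalize $J$ by $\langle Jv,v\rangle=1$ as above.

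The number $1$ is a simple eigenvalue of $A(X\oplus0)$. Let $\lambda$ be its analytic branch. By (3), $\lambda$ agrees with the convex function $\gamma$ near $Y^k$ for large $k$. By continuity, the Hessian of $\lambda$ at $X\oplus0$ is positive semidefinite.

Let $h$ be a $g$-tuple of row vectors of length $N-1$, and evaluate $\lambda$ at
$$\begin{pmatrix}X&th^*\\ th&0\end{pmatrix},\qquad t\in\mathbb R\text{ small}.$$
A Schur complement shows that $\lambda$ is an eigenvalue of $A(X)+t^2\lambda^{-1}A(h^*)A(h)$. Using $JA(h^*)=A(h)^*J$, we obtain
$$\lambda=1+t^2\langle Jy,y\rangle+O(t^4),\qquad y=A(h)v=\sum_{j,b}h_{jb}A_jv_b.$$
Hence $\langle Jy,y\rangle\ge0$. By regularity, $y$ ranges over $\mathbb C^d$. Since $J$ is invertible, $J\succ0$. Thus $L$ is a summand of $\widehat L$ that is singular at $X\in\mathcal P(N-1)$, a contradiction.

**Step 2. $\mathcal P(N)\subseteq C$.**

Suppose not. As $\mathcal P(N)$ is open, it contains a point $X$ with $\gamma(X)>1$. Choose $\varepsilon>0$ with $\gamma(X)-\varepsilon N>1$. Let $K$ maximize
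$$\gamma(K^*XK)-\varepsilon\operatorname{tr}(K^*K)$$
over all contractions in $M_N$, and put $Y=K^*XK$. Then $Y\in\mathcal P(N)$ and $\gamma(Y)>1$.

The matrix $K$ is invertible. Otherwise $Y$ would be unitarily equivalent to $Y'\oplus0$ with $Y'\in\mathcal P(N-1)$, or would be $0$ if $N=1$. By Step 1 it would then lie in $C$. So $K^*K\succeq cI$ for some $c>0$.

Choose $Y^k\in\Gamma\cap\mathcal P(N)$ converging to $Y/\gamma(Y)$, and put $\varphi_k=d\gamma_{Y^k}$. By sublinearity, $\varphi_k\le\gamma$ and $\varphi_k(Y^k)=1$. Along a subsequence, $\varphi_k$ converges to a linear functional $\varphi\le\gamma$ with $\varphi(Y)=\gamma(Y)$.

Let $Q=\eta\eta^*$ for a unit vector $\eta\in\mathbb C^N$. For $0\le t\le1$, the matrix $K_t=K(I-tQ)$ is a contraction. Maximality gives
$$\varphi(K_t^*XK_t)-\varepsilon\operatorname{tr}(K_t^*K_t)\le\varphi(Y)-\varepsilon\operatorname{tr}(K^*K),$$
with equality at $t=0$. Differentiating at $t=0$ gives
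$$\varphi(QY+YQ)\ge2\varepsilon\operatorname{tr}(QK^*K)\ge2\varepsilon c.$$
The bound is uniform in $\eta$. So we can fix $k$ such that $\varphi_k(QY^k+Y^kQ)>0$ for every $\eta$.

Let $L,J,v$ be the data in (4) at $Y^k$. The matrix $JA(Y^k)$ is hermitian and sends $v$ to $Jv$. Hence
$$0<\varphi_k(QY^k+Y^kQ)=2\langle(J\otimes Q)v,v\rangle=2\langle Jy,y\rangle,\qquad y=\sum_b\overline{\eta_b}\,v_b.$$
The $v_b$ span $\mathbb C^d$, because $Y^k$ is regular and $N\ge D$. So $J\succ0$. Thus $L$ is a summand of $\widehat L$ that is singular at $Y^k\in\mathcal P(N)$, a contradiction. ∎

**Proof of Theorem 1(a).** The implications (iv)⇒(iii)⇒(ii)⇒(i) are immediate.

Assume (i). Proposition 6 with $C=\Omega_f(N)$ gives $\Omega_f(N)=\mathcal P(N)$. Suppose $L(X)v=0$ for a block $L$, a point $X\in\mathcal P(n)$ and some $v\ne0$. Write $v=(I\otimes K)v'$ with an isometry $K:\mathbb C^r\to\mathbb C^n$, where $r\le D$. Then $L(K^*XK)v'=0$. So $f$ is singular at
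$$K^*XK\oplus0_{N-r}\in\mathcal P(N)=\Omega_f(N),$$
a contradiction. This proves (iv).

**Proof of (b).** If $\mathcal K_f(N)$ is convex, apply Proposition 6 to its interior, whose boundary lies in $\partial\Omega_f(N)$. Together with $\Omega_f(N)\subseteq\mathcal P(N)$, this gives $\mathcal K_f(N)=\overline{\mathcal P(N)}$. The converse is clear.

**Proof of (c).** By Choi [C], the unital map
$$\Phi(B)=\frac{(D-1)\operatorname{tr}(B)I-B}{D(D-1)-1}$$
on $M_D$ is $(D-1)$-positive but not $D$-positive. It is also bijective. Let $E_1,\dots,E_{D^2}$ be a real basis of $H_D$. In the variables $x_0,\dots,x_{D^2}$, put
$$L_1=I+\sum_{j\ge1}E_jx_j,\qquad L_2=I+\sum_{j\ge1}\Phi(E_j)x_j+iIx_0,\qquad f=L_1\oplus L_2.$$
Both pencils are irreducible of size $D$. The coefficient $iI$ shows that $\widehat L=L_1$ and $\check L=L_2$.

The real part of $L_2(X)$ is $(\Phi\otimes\mathrm{id})(L_1(X))$. For $n<D$ it is positive definite on $\mathcal P(n)$. So $\Omega_f(n)=\mathcal P(n)$ is convex.

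For $n=D$ there is an $X\in\mathcal P(D)$ with $X_0=0$ at which the hermitian matrix $L_2(X)$ has a negative eigenvalue. Then $L_2(tX)$ is singular for some $t\in(0,1)$, so (iv) fails. By (a), no $\Omega_f(n)$ with $n\ge D$ is convex. ∎

## 5. Proof of Theorem 2

Fix $Z^0=(S,X^0)\in\Omega_f$. Put $W=\widehat R(Z^0)^{1/2}$ and $\Delta=\widehat\Theta(X-X^0)$. Sylvester's determinant identity and the resolvent identity give
$$\det\widehat M(S,X)=\det\widehat M(Z^0)\,\det(I-W\Delta W),\qquad \widehat R(S,X)=W(I-W\Delta W)^{-1}W,$$
the second whenever $\widehat M(S,X)$ is invertible.

By the first identity, the admissible blocks are invertible on $\{S\}\times E(Z^0)$. If $X\in\Omega_f[S]$, then $\widehat R(S,X)\succeq0$. The second identity shows that $I-W\Delta W$ is positive definite on its invariant subspace $\operatorname{ran}W$. On $\ker W$ it is the identity. Hence
$$\Omega_f[S]\subseteq E(Z^0).$$
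Since $E(Z^0)$ is convex and contains $X^0$, this proves (ii)⇔(iii). Clearly (ii) implies (i).

If the inclusion is strict, then $E(Z^0)$ contains a boundary point of $\Omega_f[S]$. So (i)⇒(ii) follows from the next claim.

**Claim.** *Assume* (i). *If $X\in\partial\Omega_f[S]$, then some admissible block is singular at $Z=(S,X)$.*

*Reduction to generic points.* The set $\Omega_f$ is closed under direct sums. Replacing $Z$ by $Z\oplus0$, we may assume that its size $n$ is at least $D$.

Take $X^0\in\Omega_f[S]$ and put $H=(0,X-X^0)$. For small $\varepsilon>0$, convexity gives $Z-\varepsilon H\in\Omega_f$ and $Z+\varepsilon H\notin\Omega_f$. Also $f(Z+\varepsilon H)$ is invertible, because $\det f$ is a nonzero polynomial on this line. Thus $Z+\varepsilon H$ lies in another component of the invertibility set.

Every sufficiently small translate of the segment $[Z-\varepsilon H,Z+\varepsilon H]$ therefore starts in $\Omega_f$ and ends outside it. Its parameter coordinate is constant, so it contains a boundary point of a slice. Some such translates miss the thin set $\mathcal B_n$ of Lemma 5, applied to all the variables $z$. Hence $Z$ is a limit of slice boundary points outside $\mathcal B_n$. There are finitely many blocks and singularity is a closed condition, so we may assume $Z\notin\mathcal B_n$.

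*Choice of sign.* Now exactly one block $L$ is singular at $Z$. It has a symmetrizer $J$, and $\ker L(Z)$ is spanned by a unit vector $v$ whose components span $\mathbb C^d$. Write $M=JL=M(s,0)-T(x)$. Since $\Omega_f[S]$ is nonempty, $T\ne0$.

Let $\mu$ be the analytic branch of the simple eigenvalue $0$ of the hermitian matrix $M(Z)$. Its derivative in the direction that adds $\eta\eta^*$ to $X_j$ is $-\langle T_jy,y\rangle$, where $y=\sum_b\overline{\eta_b}v_b$. Since $y$ is arbitrary, the gradient of $\mu$ in $x$ is nonzero.

So, with $S$ fixed, $X$ has a neighbourhood in which the set where $f$ is invertible has exactly two components, $\{\mu>0\}$ and $\{\mu<0\}$. Each lies in the slice or is disjoint from it. At least one lies in the slice. They cannot both do so, since convexity would then put $X$ in the slice. Replacing $J$ by $-J$ if necessary, the slice is locally $\{\mu>0\}$.

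*Admissibility.* Let $Z'=(S',X')\in\Omega_f(m)$ be arbitrary. Then $X\oplus X'$ is a boundary point of $\Omega_f[S\oplus S']$. Only $L$ is singular at $Z\oplus Z'$, and its kernel is spanned by $v\oplus0$. So the two-component argument applies there too. The sign is the same, because $X''\oplus X'$ lies in this slice whenever $X''\in\Omega_f[S]$. Thus this slice is also locally $\{\mu>0\}$, where $\mu$ again denotes the eigenvalue of $M$ near $0$.

Let $h$ be a tuple of $m\times n$ matrices. Keep the parameter $S\oplus S'$ fixed, and put
$$X(t)=\begin{pmatrix}X&th^*\\ th&X'\end{pmatrix}.$$
A Schur complement with respect to $M(Z')-\mu I$ gives
$$\mu(X(t))=-t^2\langle M(Z')^{-1}y,y\rangle+O(t^4),\qquad y=T(h)v=\sum_{j,b}T_jv_b\otimes h_je_b.$$
If $\langle M(Z')^{-1}y,y\rangle<0$, then $X(t)$ and $X(-t)$ lie in the slice for small $t\ne0$, while their midpoint does not. This contradicts (i).

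Since the $v_b$ span $\mathbb C^d$, the vector $y$ ranges over $\operatorname{ran}V\otimes\mathbb C^m$. Hence $R(Z')\succeq0$. As $Z'\in\Omega_f$ was arbitrary, $L$ is admissible. This proves the claim and Theorem 2. ∎

## 6. Proof of Corollary 3

We use two published facts.

- By [HKMV, Rem. 2.6 and Prop. 2.7], the minimal realization $f^{-1}=1+c^*L^{-1}\sum_jb_jz_j$ of the inverse of an atom has $L=I-A(z)$ irreducible and the matrices $A_j-b_jc^*$ jointly nilpotent.
- A nonzero scalar polynomial takes invertible values on generic $n\times n$ matrices for all large $n$ [HKV2, Lemma 2.2].

Take $b\ne0$ in the common kernel of the $A_j-b_jc^*$. The $A_j$ have no common kernel, so we may normalize $c^*b=1$. Then $b_j=A_jb$ and $f^{-1}=c^*L^{-1}b$. By nilpotency,
$$G=\bigl(L(I-bc^*)+bc^*\bigr)^{-1}$$
is a matrix polynomial. From $L^{-1}=(I-bc^*)G+L^{-1}bc^*G$ we obtain
$$fc^*L^{-1}=c^*G,\qquad L^{-1}-L^{-1}b\,f\,c^*L^{-1}=(I-bc^*)G.\tag{5}$$

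Some slice has a boundary point, so the only block $L$ is admissible by the Claim. Let $J,M,V,\Theta,R$ be its data. By Burnside's theorem, the coefficients of the power series $M^{-1}$ span $M_d$. Since $f^{-1}=c^*M^{-1}Jb$ is hermitian, it follows that $Jb=\sigma c$ for a real $\sigma\ne0$. Put
$$\psi=V^*M^{-1}c\,f,\qquad R_0=R-\sigma\psi f^{-1}\psi^*.$$
By (5), $\psi$ and $R_0$ are polynomials. The spanning property also shows that $\psi^*\zeta\ne0$ for every constant vector $\zeta\neq0$.

Let $\partial$ be the derivative in $x$ in the direction of new variables $h$, and abbreviate $\Theta=\Theta(h)$. From $\partial M^{-1}=M^{-1}V\Theta V^*M^{-1}$ we compute
$$\partial f=-\sigma\psi^*\Theta\psi,\qquad\partial\psi=R_0\Theta\psi,\qquad\partial R_0=R_0\Theta R_0.\tag{6}$$

Let $w$ be a longest word occurring in $\psi$, with coefficient $\xi\ne0$. No word of $\partial\psi$ ends in $h_jw$, so (6) gives $R_0\Theta_j\xi=0$ for all $j$. The $\Theta_j$ have no common kernel. Hence $R_0\zeta=0$ for some constant vector $\zeta\ne0$.

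For large $n$, the scalar polynomial $\psi^*\zeta$ is invertible on a nonempty open set of points $Z\in\Omega_f(n)$. At such a point, any vector $y$ can be changed to $y'=y+\zeta\otimes\eta$ with $\psi(Z)^*y'=0$. Then
$$\langle R_0(Z)y,y\rangle=\langle R_0(Z)y',y'\rangle=\langle R(Z)y',y'\rangle\ge0.$$
So $R_0(Z)\succeq0$.

Since $R_0$ is a polynomial, $\partial^kR_0=k!\,R_0(\Theta R_0)^k$ vanishes for large $k$. Thus, for every hermitian tuple $H$, the hermitian matrix $R_0(Z)^{1/2}\Theta(H)R_0(Z)^{1/2}$ is nilpotent, and hence zero. By (6),
$$\partial^3f=-6\sigma\,\psi^*\Theta R_0\Theta R_0\Theta\psi .$$
This polynomial therefore vanishes on a nonempty open set of hermitian tuples of every large size. So $\partial^3f=0$, and $f$ has degree at most two in $x$. ∎
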